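\documentclass[smallextended]{svjour3}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\Ot}[1]{\tilde{\mathcal{O}}(#1)}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\ed}{\mathrm{ed}}

\begin{document}

\title{Approximate Pattern Matching in Compressed Repetitive Texts:
Linear Space and the Exponent 5/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Collections of similar genomes are best kept compressed, but they must still be
searched with errors. Gagie et al.\ (2011) showed how to store a string $s$ of
length $n$, whose LZ77 parse has $z$ phrases, in $\Oh{z\log n}$ words and find
the $\occ$ matches within edit distance $k$ of a pattern of length $m$ in
$\Oh{z\min(mk+m,k^4+m)+\occ}$ time. Algorithms by Tiskin (2014) and Kociumaka
(2026) have since brought the time to $\Ot{m+z\min(m,k^3)+\occ}$. We first give
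an $\Oh{z}$-word structure with query time $\Oh{zm\log^2(k+2)+\occ}$. We then
give a randomized query algorithm that takes $\Ot{m+z(k^{5/2}+k\sqrt m)+\occ}$
time for every pattern, provided no long stretch of $s$ consists almost entirely
of runs with short periods. This is a polynomial improvement for $k$ between
$m^{1/4}$ and $m^{2/5}$. Finally, we show that an exponent below $5/2$, even for
such strings, would give a polynomially faster algorithm for 4-Orthogonal
Vectors.
\end{abstract}

\section{Introduction} \label{sec:intro}

A database of genomes from one species is mostly repeated material, so the number
$z$ of phrases in its LZ77 parse can be far smaller than its length $n$. Queries
to such a database must tolerate mutations and sequencing errors. We would like
both the space and the query time to depend on $z$ rather than on $n$. Given a
pattern $p$ of length $m$ and a threshold $k$, we call position $i$ of the stored
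string $s$ a \emph{match} if some substring starting there is within edit
distance $k$ of $p$. We write $\occ$ for the number of matches and use
$\tilde{\mathcal O}$ to hide factors polylogarithmic in $n$.

Bille et al.~\cite{BLRSSW11} solved this problem on a straight-line program (SLP)
by searching around the middle of each rule. Gagie, Gawrychowski, Hoobin and
Puglisi~\cite{GGHP} searched only around the phrase boundaries. With the
uncompressed algorithms of Landau and Vishkin~\cite{LV89} and Cole and
Hariharan~\cite{CH02}, they obtained $\Oh{z\log n}$ words and
$\Oh{z\min(mk+m,k^4+m)+\occ}$ time. Bille et al.~\cite{BEGGP20} later worked from
the parse alone, in little working space, at an additional cost of
$\Oh{z\log(n/z)}$ time.

Two lines of work have improved the time polynomially. Tiskin~\cite{Tis14} showed
how to search an SLP with $r$ rules in $\Oh{rm\log m+\occ}$ time for any $k$, and
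we can take $r=\Oh{z\log(n/z)}$. Charalampopoulos, Kociumaka and Wellnitz removed
the factor $m$, spending $\Ot{k^4}$ and then $\Ot{k^{3.5}}$ time per
rule~\cite{CKW20,CKW22}. Kociumaka~\cite{Koc26} recently reached $\Ot{k^3}$ per
rule, and $\Oh{n+k^3\log^2(k+2)\cdot n/m}$ time on uncompressed text. The best
known bound is therefore
\[ \Ot{m+z\min(m,k^3)+\occ}. \]
Kociumaka notes that no subcubic dependence on $k$ is known for any broad class
of patterns, while the known reduction from Orthogonal
Vectors~\cite{BI18,CKW22} is an obstacle only to exponents below 2.

\paragraph{Our Contribution.}
Our first result holds for every string. We store $s$ in $\Oh{z}$ words and
answer queries in $\Oh{zm\log^2(k+2)+\occ}$ time, or $\Oh{zm+\occ}$ time when
$k^3\log^2(k+2)\le m$. This saves a factor of $\log n$ in stored size
over~\cite{GGHP} and is never slower. It also removes the dependence on $n$ from
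the times in~\cite{BEGGP20,Tis14}. The gain over these later papers is only
logarithmic, and queries need temporary space beyond the $\Oh{z}$ words.

Our second result is a polynomial improvement. Following~\cite{CH02,CKW20}, we
call a string a \emph{break} if it has no short period; here this means no period
of at most a third of its length. Let $\gamma=\gamma(s,k)$ be the least positive
integer such that, for every integer $\ell$ with $\sqrt k\le\ell\le k$, every
substring of $s$ of length $\gamma k\ell$ contains $k$ disjoint breaks of length
$\ell$. For example, $\gamma=1$ if all substrings with lengths between $\sqrt k$
and $k$ are breaks. This allows $s$ to be nearly periodic with a period longer
than $k$. We find all matches of any pattern in
\[ \Ot{m+\gamma z(k^{5/2}+k\sqrt m)+\occ} \]
time. For $\gamma=m^{o(1)}$ this beats both earlier bounds polynomially whenever
$m^{1/4+\epsilon}\le k\le m^{2/5-\epsilon}$. At $k=m^{1/3}$, the time per phrase
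drops from $m$ to $m^{5/6}$.

The bound one would most like is $\Ot{m+zk^2+\occ}$, since two strings can be
compared in $\Oh{m+k^2}$ time. Our third result is that this bound, or any
exponent below $5/2$, would give a polynomially faster algorithm for 4-Orthogonal
Vectors (4-OV). Unless there is such an algorithm, our second bound is optimal up
to subpolynomial factors for $\gamma=m^{o(1)}$ and $m^{1/3}\le k\le m^{2/5}$, and
our first is optimal in the same sense for $k\ge m^{2/5}$. We also raise the
barrier for uncompressed text from $k^2$ to $k^{5/2}$, using 3-OV. Hardness of
these problems used to be derived from the Strong Exponential Time Hypothesis.
The Exponential Time Hypothesis was refuted in 2026 (see~\cite{Fis26}), so we
state our results only as reductions.

Section~\ref{sec:primary} collects the tools we borrow, and
Section~\ref{sec:space} describes the data structure. We give the faster query
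algorithm in Section~\ref{sec:anchors} and the reductions in
Section~\ref{sec:barrier}.

\section{Primary matches} \label{sec:primary}

We use a word RAM with $\Omega(\log n)$-bit words and assume $k<m\le n$. As
in~\cite{GGHP}, each phrase is either a new character or a copy of a substring
that ends before the phrase starts.

Let $W=m+k$. Whether $i$ is a match depends only on the \emph{window}
$s[i..\min(n,i+W-1)]$. We call the last $W$ positions of each phrase (or all of
them, if it is shorter) \emph{primary}. The window of any other position lies
inside a copied phrase, so that position is a match exactly when the
corresponding position in the source is. The following is from~\cite{GGHP}.

\begin{lemma} \label{lem:secondary}
With $\Oh{z}$ stored words, we can obtain all matches from the sorted primary
matches in $\Oh{z+\occ}$ time.
\end{lemma}

\begin{proof}
We store the parse and the order of the sources by starting position. We build
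the sorted list of matches phrase by phrase, merging it as it grows with the
sorted sources, so that each source learns the first match at or after its start.
For each phrase we copy the relevant matches from its source and then append its
primary matches. \qed
\end{proof}

We call an SLP \emph{balanced} if in each rule $X\to YZ$ both $Y$ and $Z$ expand
to at least a quarter of $X$. We identify nonterminals with their expansions.

\begin{lemma}[\cite{CLLPPSS05,Gaw11}] \label{lem:slp}
Given nonterminals of length at most $L$ in a balanced SLP, we can add a
nonterminal for the concatenation of two of them, or for a substring of one, in
$\Oh{\log L}$ time and with $\Oh{\log L}$ new balanced rules. Hence we can turn
the parse of $s$ into a balanced SLP in $\Oh{z\log n}$ time.
\end{lemma}

In such an SLP, a substring of length $L$ is a concatenation of $\Oh{\log n}$
nonterminals and can be extracted in $\Oh{\log n+L}$ time. We also need Tiskin's
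representation of semi-local edit distances.

\begin{lemma}[\cite{Tis07,Tis15}] \label{lem:tiskin}
For strings $u$ and $v$ of total length $L$, there is an $\Oh{L}$-word table
$\Pi(u,v)$ that, after $\Oh{L\log L}$ preprocessing time, returns in
$\Oh{\log L}$ time the edit distance between either string and a substring of the
other, or between a prefix of either and a suffix of the other. We can compute
$\Pi(u,v)$ in $\Oh{L}$ time if $|u|=1$, and in $\Oh{L\log L}$ time from
$\Pi(u_1,v)$ and $\Pi(u_2,v)$ if $u=u_1u_2$.
\end{lemma}

\section{Matching in linear space} \label{sec:space}

Let $s_W$ be the subsequence of $s$ formed by the positions at distance less than
$W$ from the last position of some phrase. This is the context string
of~\cite{GGHP,BEGGP20}. It has length at most $2Wz$ and contains the window of
every primary position, so it suffices to search $s_W$.

Each phrase contributes a prefix and a suffix to $s_W$, which we can regard as at
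most two parts of length at most $W$. Consider a part of a copied phrase. Its
leftmost occurrence in $s$ ends before that phrase starts and does not lie inside
a copied phrase. It therefore contains the last position of a phrase and survives
intact in $s_W$. Thus $s_W$ has a parse with at most $2z$ phrases, each of length
at most $W$.

We store the structure of Lemma~\ref{lem:secondary}, this parse of $s_L$ for
$L=\lceil\log_2 n\rceil$, and the list of the at most $z$ distinct characters of
$s$. Scanning that list for each character of $p$ lets us work over the alphabet
$\{0,\ldots,z\}$.

\begin{lemma} \label{lem:kernel}
Given $p$ and $k$, in $\Oh{zm}$ time we can write out $s_W$, except that
characters not occurring in $p$ may be replaced by one new character.
\end{lemma}

\begin{proof}
If $W>L$, we build the SLP of Lemma~\ref{lem:slp} and extract the parts in
$\Oh{z(\log n+W)}=\Oh{zm}$ time. Otherwise $s_W$ is a subsequence of $s_L$. We
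fill $s_W$ with the new character. For each distinct character $a$ of $p$, we
compute the bitvector marking the occurrences of $a$ in $s_L$. Each stored phrase
is a copy of at most $L$ bits, so this takes $\Oh{z}$ time. In each phrase we
mask out the positions not in $s_W$, enumerate the remaining 1s in constant time
each, and write $a$ at those positions. No position is written for two different
characters, so the total time is $\Oh{zm+|s_W|}$. \qed
\end{proof}

The replacement does not change any distance to $p$. Running the algorithm
of~\cite{CH02} or~\cite{Koc26} on $s_W$ takes $\Oh{zm}$ time when $k^4\le m$ or
$k^3\log^2(k+2)\le m$, respectively.

For $k^4>m$ we follow Tiskin~\cite{Tis14}. We cut $s_W$ into $\Oh{z}$ chunks of
length $W$, compute its LZ77 parse in linear time, and split the phrases at the
chunk boundaries. This leaves $\Oh{z}$ phrases, each with a source that meets at
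most two chunks. Applying Lemma~\ref{lem:slp} from left to right, we obtain a
nonterminal for each chunk and for each pair of consecutive chunks, using
$\Oh{z\log m}$ rules of length $\Oh{m}$. We compute $\Pi(X,p)$ for all of them in
$\Oh{zm\log^2 m}$ time. Within a pair of chunks, the leftmost best ending position
is a non-decreasing function of the starting position, because crossing
alignments can be uncrossed. Divide and conquer therefore finds the best distance
for every start with $\Oh{m\log m}$ queries. Since $\log m<4\log k$, we have
proved our first result.

\begin{theorem} \label{thm:space}
We can store any string whose LZ77 parse has $z$ phrases in $\Oh{z}$ words so
that, given a pattern of length $m$ and a threshold $k$, we can find all $\occ$
matches deterministically in $\Oh{zm\log^2(k+2)+\occ}$ time. The time is
$\Oh{zm+\occ}$ if $k^3\log^2(k+2)\le m$.
\end{theorem}

\section{Faster matching with random anchors} \label{sec:anchors}

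Each table $\Pi(X,p)$ has size $\Omega(m)$, so to go faster we must avoid
comparing a nonterminal with all of $p$. If $p$ has many distinct substrings, we
will see that few places need checking. If it has few, then short nonterminals
need only be compared with a short summary of $p$. For long nonterminals, we
force alignments through randomly chosen breaks, where they have few choices.

Throughout this section $k\ge1$, and we start by building the balanced SLP for
$s$ and the suffix tree of $p$. For each phrase, we let $I$ be the interval of its
primary positions and $I^+$ be $I$ extended by $W-1$ positions to the right. Let
$d_\Lambda$ be the number of distinct substrings of $p$ of length $\Lambda$. Our
first lemma is a variant of the usual pigeonhole filter, in which we sample among
distinct substrings instead of among positions.

\begin{lemma} \label{lem:filter}
If $d_\Lambda\ge2k\Lambda$, then with high probability we can find all matches in
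expected time $\Ot{m+z(\Lambda+k^2m/d_\Lambda)+\occ}$.
\end{lemma}

\begin{proof}
Choose one of the $d_\Lambda$ substrings uniformly at random, and let
$u=p[y..y+\Lambda-1]$ be its leftmost occurrence. Each edit of an alignment spoils
at most $\Lambda$ of the leftmost occurrences. Hence a fixed alignment of cost at
most $k$ matches $u$ exactly with probability at least $1/2$.

We search for $u$ in the $2\Lambda$ characters around the middle of each rule and
mark the nonterminals that contain it. We can then list its occurrences in any
$I^+$ in $\Oh{\log n}$ time each. A given position of $s$ starts an occurrence
with probability at most $1/d_\Lambda$, so we expect $\Oh{m/d_\Lambda}$ of them in
$I^+$. An occurrence at $x$ suggests the $2k+1$ starts within distance $k$ of
$x-y+1$. We check these together with $\Oh{k^2}$ longest-common-extension
queries~\cite{LV89,CKW20}, each answered in $\Ot{1}$ time with Karp--Rabin
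fingerprints on the SLP. We repeat $\Oh{\log n}$ times and apply
Lemma~\ref{lem:secondary}. \qed
\end{proof}

For example, if $d_\Lambda=\Omega(m)$ and $d_\Lambda\ge2k\Lambda$ for some
$\Lambda=\Ot{k^2}$, the time is already $\Ot{m+zk^2+\occ}$.

From now on assume $m\le k^4$. Let $h=\Oh{\log n}$ be the number of levels in the
parse tree of the SLP, and set
\[
B=2(k+2)h,\qquad \beta=\gamma k\lceil B/k\rceil,\qquad
\ell_0=\lceil\max(\sqrt k,\sqrt m/k)\rceil,
\]
\[
\ell_j=\min(k,2^j\ell_0),\qquad \lambda_j=2^j\beta\ell_0 .
\]
Notice that $\ell_0\le k\le\lambda_0$ and $\beta=\Ot{\gamma k}$. Our goal is to
spend
\begin{equation} \label{eq:budget}
\Ot{\gamma k^2\ell_0+\gamma k^3/\ell_0+m/\ell_0}=\Ot{\gamma(k^{5/2}+k\sqrt m)}
\end{equation}
time per rule and per phrase. Theorem~\ref{thm:space} achieves this if
$m<10\lambda_0$. Lemma~\ref{lem:filter} achieves it if
$d_{20\lambda_j}\ge40k\lambda_j$ for some $j$ with $2^j\ell_0\le k$, because then
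$k\ell_0\le\lambda_j\le\beta k$. We assume neither happens.

\paragraph{Anchors and cuts.}
Let $J$ be the least index with $\lambda_J\ge W$. The \emph{level} of a
nonterminal $X$ with $|X|\ge\lambda_0$ is the largest $j\le J$ with
$\lambda_j\le|X|$. By the definition of $\gamma$, the first $\beta\ell_j$
characters of $X$ contain $B$ disjoint breaks of length $\ell_j$. We find $B$ such
breaks greedily, in $\Ot{\beta k}$ time, from the maximal repetitions of this
prefix~\cite{KK99}. We choose one uniformly at random as the \emph{anchor} of $X$.
(If $\gamma$ is not known, we double a guess until this step succeeds.)

Each node of the parse tree labelled $X$ gives a \emph{cut}, of the same level as
$X$, at the position of $s$ where its copy of the anchor starts. The
\emph{states} of the cut are the positions where the anchor occurs in $p$. Since
the anchor is a break, the states of a cut of level at least $j$ are more than
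$\ell_j/3$ apart. We list and sort them in $\Ot{k+m/\ell_0}$ time per nonterminal.
We order cuts by position, breaking ties by depth, and add a first and a last cut
at positions $1$ and $n+1$, with level $J$ and no states. We write $c$ both for a
cut and for its position.

An alignment of $p$ with $s[i..i']$ is \emph{regular} if, at every cut $c$ with
$i<c\le i'$, it matches $s[c]$ to $p[y]$ for a state $y$ of $c$.

\begin{lemma} \label{lem:regular}
A fixed alignment of cost at most $k$ is regular with probability at least $1/2$.
\end{lemma}

\begin{proof}
Flag the positions $i-1$ and $i'+1$, each inserted or substituted position of $s$,
and the position of $s$ preceding each deletion. A copy of an anchor that meets
$[i..i']$ and contains no flag is matched exactly. Each of the at most $k+2$ flags
lies in at most $h$ nodes, and the anchor of each such node contains it with
probability at most $1/B$. The union bound gives $(k+2)h/B=1/2$. \qed
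\end{proof}

A \emph{$j$-cut} is a cut of level at least $j$. A \emph{$j$-piece} is the
substring $s[c..c'-1]$ between consecutive $j$-cuts, together with all the cuts
from $c$ to $c'$. If $n\ge\lambda_j$, then by balance every position lies in a
node of length in $[\lambda_j,4\lambda_j)$. Hence a $j$-piece is shorter than
$8\lambda_j$. Counting nodes depth by depth shows that an interval of length $L$
contains $\Ot{1+L/\lambda_j}$ $j$-cuts. In particular, a $(j+1)$-piece consists of
$\Ot{1}$ $j$-pieces.

There are only $\Ot{z}$ distinct pieces. To see this, consider a $j$-piece that
does not touch the two added cuts. Let $X$ label the lowest common ancestor of
the nodes giving its end cuts. Those cuts are consecutive among the $j$-cuts given
by this subtree. Either one of them is the cut of $X$ itself, or they come from
different children of $X$, so there are at most three possibilities. The cuts of
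lower level inside the piece come from nodes shorter than $\lambda_j$, which are
in the same subtree. Thus $X$, $j$ and one of three choices determine the piece.
We name pieces in this way. We can find the name of a piece, and the names of its
constituents, in $\Ot{1}$ time by descending the SLP.

\paragraph{Matrices.}
To a $j$-piece from $c$ to $c'$ we assign a matrix $M$, indexed by the states of
$c$ and $c'$, and a vector $E$, indexed by the states of $c$. Both may contain
$\infty$. For $j=0$, let
\[
M(y,y')=\ed(p[y..y'-1],s[c..c'-1]),\qquad
E(y)=\min_{x<c'}\ed(p[y..m],s[c..x]),
\]
with $M(y,y')=\infty$ when $y'<y$. For $j>0$, let the constituent $(j-1)$-pieces
have matrices $M_1,\ldots,M_a$ and vectors $E_1,\ldots,E_a$. With $\otimes$
denoting the min-plus product, let
\[
M=M_1\otimes\cdots\otimes M_a,\qquad
E=\min_{1\le b\le a}M_1\otimes\cdots\otimes M_{b-1}\otimes E_b .
\]
At every level we then set $M(y,y')=\infty$ if $|(y'-y)-(c'-c)|>k$, and
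$E(y)=\infty$ if $E(y)>k$. By induction, every finite entry is the cost of an
actual alignment. Moreover, the part of a regular alignment of cost at most $k$
that crosses the piece, or ends in it, costs at least the corresponding entry.

Each $M$ is \emph{Monge}: for $y_1<y_2$ and $y_1'<y_2'$,
\[ M(y_1,y_1')+M(y_2,y_2')\le M(y_1,y_2')+M(y_2,y_1') . \]
For edit distances this holds because the two alignments on the right must cross.
Min-plus products preserve the inequality. So does the truncation, because the
differences $y'-y$ on the left lie between those on the right. Products of Monge
matrices along a band of diagonals also underlie~\cite{CKW22,Koc26}; the point
here is that our matrices have few rows and columns.

\begin{lemma} \label{lem:monge}
Suppose we can access the entries of a Monge matrix in $\Ot{1}$ time and know the
first and last finite entry of each row. Then we can multiply any $a\times b$
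submatrix by a vector, on either side, in $\Ot{a+b}$ time.
\end{lemma}

\begin{proof}
If the two entries on the right of the inequality are finite, so are the two on
the left. Hence, among rows with a finite entry, the first and last finite
positions are non-decreasing. Also, an infinite entry between those positions has
an entirely infinite column. We discard the indices at which the vector is
infinite. One binary search and one probe per column then let us discard the
columns with no finite entry in the submatrix. Each row is now finite on a known
interval, so we can discard the empty rows. In what remains, with the vector
added, the positions of the leftmost minima are monotone, and the usual divide and
conquer finds them. \qed
\end{proof}

Many rows of $M$ are copies of each other. A finite entry in row $y$ of a
$j$-piece involves only states between $y$ and $y+8\lambda_j+k$, and anchors have
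length at most $k$. Thus, up to a shift, the row is determined by the substring of
length $w=10\lambda_j$ starting at $p[y]$. If that substring fits in $p$, then
$E(y)=\infty$, and we store the row only for its leftmost occurrence. The suffix
tree gives us this occurrence for all $y$.

Let $P_j$ consist of the last $w$ positions of $p$ and the positions covered by
leftmost occurrences of substrings of length $w$. We bound its size as
in~\cite{KNP23}. If $x\in P_j$ and $w\le x\le m-w$, then $p[x-w+1..x+w]$ contains
a leftmost occurrence, so it is one itself. Hence $|P_j|\le d_{2w}+2w$. When
$2^j\ell_0\le k$, our assumption gives $|P_j|=\Oh{k\lambda_j}$. Since $P_j$ is a
union of intervals longer than $\ell_j$, we then store
$\Oh{k\lambda_j/\ell_j}=\Oh{k\beta}$ rows for a $j$-piece. When $2^j\ell_0>k$ we
have $\ell_j=k$, and there are only $\Oh{m/k}$ states.

\begin{lemma} \label{lem:tables}
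We can compute the stored rows of $M$, and the vector $E$, for all distinct pieces
in $z$ times the time in~(\ref{eq:budget}).
\end{lemma}

\begin{proof}
Let $p_0$ be $p$ restricted to $P_0$. It has length $\Oh{k\lambda_0}$, starts with
the first $10\lambda_0$ characters of $p$ and ends with the last $10\lambda_0$. We
compute $\Pi(X,p_0)$ for every nonterminal shorter than $8\lambda_0$, and then
$\Pi(u,p_0)$ for every distinct $0$-piece $u$, in
$\Ot{k\lambda_0}=\Ot{\gamma k^2\ell_0}$ time each. An entry in a stored row is now
one query. For $E$ we need at most $2k+1$ queries for each of the last
$\Oh{\lambda_0}$ positions of $p$.

For $j>0$, we compute a row by multiplying the corresponding unit vector by
$M_1,\ldots,M_a$ in turn, evaluating the terms of $E(y)$ along the way. Since
$a=\Ot{1}$, the finite entries always lie in an interval of $p$ of length
$\Ot{k}$, which holds $\Ot{k/\ell_0}$ states. By Lemma~\ref{lem:monge}, the row
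takes $\Ot{k/\ell_0}$ time. At every level, then, the rows of a piece take
$\Ot{(k\beta+m/k)\,k/\ell_0}=\Ot{\gamma k^3/\ell_0+m/\ell_0}$ time. \qed
\end{proof}

\paragraph{Searching.}
Fix a phrase. We visit the cuts in $I^+$ from right to left. For a cut $c$ of
level $j$, let $M$ and $E$ belong to the $j$-piece from $c$ to the next $j$-cut
$c'$. We compute
\[ G_c=\min(E,\;M\otimes G_{c'}), \]
but only at the states $y\le18\lambda_j$. Entries that we never compute count as
$\infty$. The product involves $\Oh{\lambda_j/\ell_j}$ rows and columns, and $I^+$
contains $\Ot{m/\lambda_j}$ cuts of level $j$. The total time is thus
$\Ot{m/\ell_0}$.

For $i\in I$, let $c$ be the first cut after position $i$ and let
$D(i,y)=\ed(p[1..y-1],s[i..c-1])$. We report $i$ if
\begin{equation} \label{eq:report}
D(i,y)+G_c(y)\le k\quad\mbox{for some state $y\le10\lambda_0$ of $c$.}
\end{equation}
Every reported position is a match. Conversely, suppose a regular alignment of
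cost at most $k$ starts at $i$. It reaches $c$, because $m-k>8\lambda_0$, and it
does so in a state $y\le10\lambda_0$. Follow it from $c$, always moving from a cut
of level $j$ to the next $j$-cut, until it ends. When we are at a cut of level
$j<J$, we have passed no $(j+1)$-cut. We are thus less than $16\lambda_j$
positions from $i$, and the state is at most $18\lambda_j$. At level $J$ every
state is at most $18\lambda_J$. So every entry the alignment needs was computed,
and~(\ref{eq:report}) holds.

It remains to list the solutions of~(\ref{eq:report}) without trying every $i$.
For $i$ in a $0$-piece $u$, we obtain $D(i,y)$ from $\Pi(u,p_0)$. For each
distinct $u$ and each $y\le10\lambda_0$, we prepare a range-minimum structure over
the $\Oh{k}$ values $D(i,y)$ with $|(c-i)-(y-1)|\le k$; the other values exceed
$k$. This takes $\Ot{k\lambda_0}$ time per piece.

By uncrossing, $D(i,y_1)-D(i,y_2)$ is non-increasing in $i$ when $y_1<y_2$.
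Therefore the piece splits into intervals, on each of which one state minimizes
$D(i,y)+G_c(y)$. We find these intervals with a stack and binary search, in
$\Ot{\lambda_0/\ell_0}$ time. In the interval of $y$, range-minimum queries list
the $i\in I$ with $D(i,y)\le k-G_c(y)$. Summing over the $0$-pieces that meet $I$,
we spend $\Ot{m/\ell_0}$ time, plus $\Ot{1}$ per reported position.

By Lemma~\ref{lem:regular}, each primary match is reported with probability at
least $1/2$. We repeat with $\Oh{\log n}$ independent choices of anchors and apply
Lemma~\ref{lem:secondary}. For $m>k^4$ we have $k^3<k\sqrt m$, so we can use the
algorithm of~\cite{Koc26} instead. This proves our main result.

\begin{theorem} \label{thm:main}
We can store any string $s$ whose LZ77 parse has $z$ phrases in $\Oh{z}$ words so
that, given any pattern of length $m$ and a threshold $k\ge1$, with high
probability we can find all $\occ$ matches in expected time
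\[ \Ot{m+\gamma(s,k)\,z\,(k^{5/2}+k\sqrt m)+\occ}. \]
\end{theorem}

\section{A barrier at the exponent 5/2} \label{sec:barrier}

In 3-OV and 4-OV we are given three or four sets of $N$ vectors in $\{0,1\}^C$,
where $C=N^{o(1)}$. We must decide whether we can choose one vector from each set
so that they are \emph{orthogonal}, meaning that no coordinate is 1 in all of
them. Coordinate gadgets for edit distance go back to Backurs and
Indyk~\cite{BI18}. Arranging a text coordinate by coordinate to make it
compressible is an idea of Abboud et al.~\cite{ABBK17}. Our additional observation
is that the common period of a nearly periodic pattern and text can hold $\sqrt k$
further vectors, which cost nothing wherever the two strings agree.

\paragraph{Zones.}
Our strings consist of \emph{cells} of eight characters. A cell is \emph{blank}
($a_1a_2\cdots a_8$), \emph{marked} ($\#a_2\cdots a_8$), or a \emph{gate} cell
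($\$^8$ or $@^8$). Fix $t\ge2$ and let $T=8t^2$. A \emph{zone} has $10(k+T)$
cells, numbered with 0 in the middle, and all cells outside $[-T..T]$ are blank.
We fix $k$ later; none of the costs below depends on the length of a zone.

When a zone of the pattern faces a zone of the text, an alignment is on
\emph{lane} $d\in\mathbb Z$ if it is on the diagonal that pairs cell $x$ of the
pattern with cell $x+d$ of the text. A \emph{crossing} from lane $d$ to lane $d'$
is a partial alignment that starts and ends on these lanes, consumes all the
non-blank cells of the two zones, and consumes no others. We give each pair of
zones that we use a \emph{floor}, and call a crossing \emph{tight} if it costs
less than the floor plus 2. Equal zones have floor 0.

\begin{lemma} \label{lem:zones}
In each of the following cases, every crossing costs at least the stated floor.
\begin{enumerate}
\item[(a)] One zone is blank and the other is blank except for $g\ge0$ consecutive
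gate cells. The floor is $8g$. A tight crossing has $d'-d\in[0..g]$ if the gate is
in the text, and $d'-d\in[-g..0]$ if it is in the pattern. Each such shift is
possible at the floor.
\item[(b)] The zones have no gates, and their sets of marked cells are $A$ in the
pattern and $A'$ in the text, both non-empty, with all differences $a'-a$
distinct. The floor is $|A|+|A'|-2$. A tight crossing has $d=d'\in A'-A$. Staying
on lane $d$ costs the floor if $d\in A'-A$, and 2 more otherwise.
\item[(c)] The pattern zone has marks $A$ and no gate, and the text zone is blank.
The floor is $|A|$. A tight crossing has $d=d'$, and staying on a lane costs the
floor.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose the gate is in the text; the other case is symmetric. Each gate
character is inserted or substituted. If $d'<d$ there are also at least 8
deletions, and if $d'>d+g$ there are at least $8g+8$ insertions. Inserting $d'-d$
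of the gate cells and substituting the rest costs $8g$.

For (b) and (c), call a step \emph{good} if it pairs two characters on a lane.
Every other step costs 1, because a character determines its position in its cell.
A maximal run of bad steps that returns to its starting lane can be replaced by
good steps at no extra cost. Suppose $\rho$ runs remain. Each changes lane, so it
has $x\ge8$ steps. It consumes at most $2\lceil x/8\rceil\le x-4$ copies of $\#$.
If good steps match $\kappa$ pairs of $\#$'s, the cost is therefore at least
$|A|+|A'|-2\kappa+4\rho$. In (c) we have $A'=\emptyset$ and $\kappa=0$. In (b)
each lane has at most one pair, so $\kappa\le\rho+1$. In both cases the floor
holds and tightness forces $\rho=0$. The remaining claims follow. \qed
\end{proof}

\paragraph{Blocks.}
Fix vectors $w_0,\ldots,w_{t-1}$. For a vector $v$ and a list of vectors
$Y=(y_0,\ldots,y_{t-1})$, the table below defines a pattern block $U(v)$ and a
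text block $V(Y)$, zone by zone. Sets denote marked cells, with $i$ and $j$
ranging over $[0..t-1]$. Zones 6--9 are repeated for each coordinate
$c=1,\ldots,C$. Only zone 4 uses $@$.

\begin{center}
\begin{tabular}{rll}
zone & $U(v)$ & $V(Y)$\\ \hline
1 & blank & blank\\
2 & $\{i^2\}$ & blank\\
3 & $\{-8ti\}$ & $\{8j\}$\\
4 & two gate cells & blank\\
5 & $\{-8ti\}$ & $\{8j\}$\\ \hline
6 & one gate cell if $v[c]=0$, otherwise blank & blank\\
7 & $\{-8ti+w_i[c]\}$ & $\{8j-2,\ 8j-1,\ 8j,\ 8j+1+y_j[c]\}$\\
8 & blank & one gate cell\\
9 & $\{-8ti\}$ & $\{8j-2,\ 8j\}$\\ \hline
10 & blank & two gate cells\\
11 & $\{-8ti\}$ & $\{8j\}$\\
12 & blank & blank
\end{tabular}
\end{center}

We call lane $8(ti+j)$ \emph{track} $(i,j)$. Each difference between facing marks
is a track plus an offset in $[-3..2]$, so it determines both marks and
Lemma~\ref{lem:zones}(b) applies. The floors add up to $f+8|v|_0$, where $|v|_0$
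is the number of 0s in $v$ and $f=\Oh{Ct}$ does not depend on any of the vectors.

\begin{lemma} \label{lem:block}
If an alignment crosses all the zones of $U(v)$ and $V(Y)$ tightly, then it enters
and leaves on the same track $(i,j)$, and $v,w_i,y_j$ are orthogonal. Conversely,
we can enter and leave on any track $(i,j)$ for 2 more than the sum of the floors,
and for exactly that sum if $v,w_i,y_j$ are orthogonal.
\end{lemma}

\begin{proof}
Zones 1 and 2 preserve the lane, and zone 3 forces it to be a track $(i,j)$. We
measure offsets from this track. Zone 4 allows offsets in $[-2..0]$, of which zone
5 accepts only 0. Starting from offset 0, zones 6--8 allow offsets in $[-1..1]$,
of which zone 9 accepts only 0. Likewise, zones 10--12 end at offset 0. If
$v[c]=1$, then zone 7 is crossed at offset 0, and this can be tight only if
$w_i[c]\,y_j[c]=0$.

For the converse, notice that zone 7 attains its floor at offsets $-1$ and $-2$
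whatever the vectors are. We can always move to offset $-2$ in zone 4, pay 2 extra
in zone 5, and return in zone 10. If the vectors are orthogonal, we instead stay
at offset 0, except that we use zones 6 and 8 to visit offset $-1$ whenever
$v[c]=0$. \qed
\end{proof}

\paragraph{Frames.}
Fix a \emph{neutral} block $Q=U(v_0)$ and let $q=|Q|$. We obtain $Q'$ from $Q$ by
replacing cells $1,\ldots,T$ of its last zone with gate cells. We obtain $Q''$ by
inserting $T$ gate cells in the middle of the first zone of $Q$. For a pattern
$p=U(v_1)\cdots U(v_r)$ with $r>k$ and $r\ge b+2$, a \emph{frame} is a text
\[ Q^{r-b-2}\;Q'\;V(Y_1)\cdots V(Y_b)\;Q''\;Q^{r-b-2}. \]
In \emph{placement} $\sigma\in[1..r-b-1]$, block $\sigma+a$ of $p$ faces $V(Y_a)$
for $a=1,\ldots,b$. The floors of all the zones then add up to
\[
F(\sigma)=16T+\sum_{\sigma<a\le\sigma+b}(f+8|v_a|_0)
+8\sum_{\mathrm{other}\ a}\mathrm{Ham}(v_a,v_0),
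\]
where $\mathrm{Ham}$ is the Hamming distance.

\begin{lemma} \label{lem:frame}
If $p$ has a match in the frame, then in some placement $\sigma$ the blocks
$V(Y_1),\ldots,V(Y_b)$ can be crossed consecutively for at most $k-F(\sigma)$ more
than the sum of their floors. The converse holds if the crossings are those of
Lemma~\ref{lem:block}, all on one track.
\end{lemma}

\begin{proof}
Take an alignment of cost at most $k$. Since $r>k$, it matches an $@$ to an $@$.
Its diagonal therefore stays within $\theta=k+8T+16<q/2$ of a fixed multiple of
$q$. Since the alignment lies in the frame, this multiple corresponds to a
placement. One of the first $k+1$ characters of each zone of $p$ is matched
exactly, and so is one of the last $k+1$ characters of $p$. These characters are
in blank cells, so the alignment is on a lane there. We split it at these points.
In the text, each is within $k+1+\theta+8T$ characters of the corresponding zone
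boundary, while the blank margins have at least $32(k+T)$ characters. The
resulting parts are thus crossings, and each costs at least its floor.

For the converse, we follow lane 0, use the gate of $Q'$ to move to the track, and
use the gate of $Q''$ to move to lane $T$. On that lane the remaining blocks line
up again. Every zone outside $V(Y_1),\ldots,V(Y_b)$ is crossed at its floor. \qed
\end{proof}

\begin{theorem} \label{thm:barrier}
Fix $0<\alpha\le1$, $e\ge1$ and $0<\epsilon<1$. Suppose that, over constant-size
alphabets, we can build in $\Oh{n^e}$ time a data structure that decides whether a
pattern has a match in
\[ \Oh{m^e+z\min(m,k^{5/2})^{1-\epsilon}} \]
time whenever $k=m^{\alpha+o(1)}$. Then 4-OV can be solved in
$\Oh{N^{4-\epsilon'}}$ time for some $\epsilon'>0$. For $\alpha\le2/5$, it is
enough that the structure works when $\gamma(s,k)=m^{o(1)}$.
\end{theorem}

\begin{proof}
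First consider sets $\mathcal X$, $\mathcal U$, $\mathcal Y$ and
$\{w_0,\ldots,w_{t-1}\}$ of sizes $t^\mu$, $t^2$, $t^2$ and $t$, where $\mu$ is a
large constant and $C=t^{o(1)}$. We may assume that coordinate $C$ is 0 in every
vector. We split $\mathcal Y$ into lists $Y_1,\ldots,Y_t$ and set $v_0=\mathbf 0$
and $b=Ct$.

The text has a frame for each $x\in\mathcal X$. Its $b$ middle blocks form $C$
sections. Section $c$ is $V(Y_1)\cdots V(Y_t)$ if $x[c]=1$, and $t$ copies of
$V(\mathbf 0,\ldots,\mathbf 0)$ otherwise. We follow each frame with $k+1$ copies
of a new character. A matching substring cannot contain a whole separator, and
trimming separator characters from its ends does not increase its distance to the
pattern. Hence the text has a match exactly when some frame does.

The pattern has a group for each $u\in\mathcal U$. The group consists of $C$
\emph{special} blocks, with $t-1$ neutral blocks between consecutive ones. The
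$c$th special block is $U(\mathbf e_c)$ if $u[c]=1$ and $U(\mathbf e_C)$
otherwise, where $\mathbf e_c$ is the $c$th unit vector. We put at least $b+2$
neutral blocks before and after each group, and enough in all that $r>k$. If $\nu$
special blocks face middle blocks in placement $\sigma$, then
\[ F(\sigma)=16T+b(f+8C)+8(Ct^2-2\nu). \]
We have $\nu\le C$, with equality exactly when, for some group and some $a$, the
$c$th special block faces block $a$ of section $c$ for every $c$. Let $k$ be the
value of $F$ at $\nu=C$, so $k=t^{2+o(1)}$.

By Lemmas~\ref{lem:block} and~\ref{lem:frame}, there is a match exactly when, in
such a placement, some track $(i,j)$ passes the orthogonality test in all $b$
blocks. A test can fail only at a special block with $x[c]=u[c]=1$. It fails there
exactly when $w_i$ and the $j$th vector of $Y_a$ are both 1 in coordinate $c$.
Thus there is a match exactly when there is an orthogonal quadruple.

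We have $q=\Oh{Ck}$ and can take $r=\Oh{Ct^3+k}$, so that $m=t^{5+o(1)}$. If
$\alpha<2/5$, we add neutral blocks until $k=m^{\alpha+o(1)}$. If $\alpha>2/5$, we
append $\lceil m^\alpha\rceil$ copies of another new character to the pattern and
raise the threshold by the same amount, which does not change the answer. In all
cases $\min(m,k^{5/2})=t^{5+o(1)}$. Each frame, with its separator, is a
concatenation of $C+2$ strings drawn from four fixed strings of length $\Oh{m}$.
Hence $z=\Oh{m+Ct^\mu}$. We choose $\mu$ so that $m^e\le t^\mu$. Writing a pattern
and answering the query then take $t^{\mu+5-5\epsilon+o(1)}$ time.

Now take four sets of size $N$, and let $t=N^\eta$ with $\eta>0$ so small that
$n^e=\Oh{N}$. We split the sets into parts of the sizes above. The text does not
depend on $\mathcal U$, so we build $\Oh{N^3/t^{\mu+3}}$ structures and query each
$\Oh{N/t^2}$ times. The total time is
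$\Oh{N^4/t^{\mu+3}}+N^4t^{-5\epsilon+o(1)}$.

Finally, suppose $\alpha\le2/5$ and $\sqrt k\le\ell\le k$. A substring of length
$\ell$ centred at a $\#$ in zone 2 of $Q$ is a break, because a period of at most
$\ell/3$ would make two gaps between consecutive marks equal. These gaps are at
most $16t=\Oh{\ell}$, so $Q$ contains $\Omega(t^2/\ell)$ disjoint breaks of length
$\ell$. Copies of $Q$ make up a constant fraction of every substring of the text
longer than a suitable $t^{3+o(1)}$. Since $q=t^{2+o(1)}$ and $k\ell\ge t^3$, it
follows that $\gamma=t^{o(1)}$. \qed
\end{proof}

A reporting structure yields a decision structure, since we can stop it when it
exceeds its time bound for $\occ=0$. The theorem therefore applies to bounds with
an $\occ$ term as well. Packing the pattern more densely gives a barrier for
uncompressed text.

\begin{theorem} \label{thm:plain}
If, for some $\epsilon>0$, we can decide in $\Ot{n+k^{5/2-\epsilon}n/m}$ time
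whether a pattern has a match in an uncompressed text, then 3-OV can be solved in
$\Oh{N^{3-\epsilon'}}$ time for some $\epsilon'>0$.
\end{theorem}

\begin{proof}
Let $N=t^2$, call the first two sets $\mathcal U$ and $\mathcal Y$, and split the
third into $t$ parts of size $t$. For each part $\{w_0,\ldots,w_{t-1}\}$ we build
one frame, with $v_0=\mathbf 1$, $b=t$, and lists $Y_1,\ldots,Y_t$ that partition
$\mathcal Y$. The pattern consists of the blocks $U(u)$ for $u\in\mathcal U$, with
$k+b+2$ neutral blocks on each side. Since $\mathrm{Ham}(v,\mathbf 1)=|v|_0$, the
value $F$ is the same in every placement. Let $k=F+2b-2$.

If there is a match, then some middle block has all its zones crossed tightly.
This gives an orthogonal triple; if its first vector is $\mathbf 1$, any
$u\in\mathcal U$ can replace it. Conversely, given an orthogonal triple, we make
its two blocks face each other and follow its track, paying at most 2 extra in
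each of the other $b-1$ blocks. We have $k=t^{2+o(1)}$ and
$n=\Oh{m}=t^{4+o(1)}$, so the $t$ instances take
$t^{5+o(1)}+t^{6-2\epsilon+o(1)}$ time. \qed
\end{proof}

\section{Conclusions} \label{sec:conclusions}

We have shown that $\Oh{z}$ stored words suffice for approximate pattern matching
with no loss in query time, and that the cost per phrase can be polynomially less
than both $m$ and $k^3$. Unless 4-OV has a polynomially faster algorithm, this
cost is $\min(m,k^{5/2})^{1\pm o(1)}$ for $k\ge m^{1/3}$ and $\gamma=m^{o(1)}$. We
have not obtained $\Ot{m+zk^{5/2}+\occ}$ time in general. A gap remains for
$k<m^{1/3}$, and we give no polynomial improvement in the worst case for
$k\le m^{1/4}$ or for strings with long stretches made of only $\Oh{k}$ runs.

\end{document}
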